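\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[Tamed 3D Navier-Stokes Equation]{Tamed 3D Navier-Stokes Equation: Weaker Taming and Sharp Velocity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D Navier-Stokes equation with a cubic damping of strength $\beta$ that acts where $|u|^2>N$. We prove global smoothness for $\beta\nu>1/26$; the best previous condition known to us is $\beta\nu\ge1/4$. In the same range we prove $\|u\|_{\BMO}\le C(\sqrt N+t^{-1/2})$ for the unforced equation, with $C$ independent of the initial velocity. For smooth data and forces this improves the bound on $|u|$ from $N^{3/4}$ to $\sqrt N\log N$. The power $1/2$ is optimal, and a logarithmic loss cannot be avoided in an estimate that is uniform in the data.
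\end{abstract}

\maketitle

\section{Introduction and Main Results}

For a vector field $u$ on $\R^3$ we write $(\nabla u)_{ij}=\p_ju_i$, and we sum over repeated indices. The $L^q(\R^3)$-norm is $\|\cdot\|_q$. Let $\HH^m$ be the divergence free subspace of $H^m(\R^3;\R^3)$, let $\HH^\infty=\bigcap_m\HH^m$, and let $P$ be the Leray projection. If $h_B$ is the mean of $h$ over a ball $B$, we set
\[
\osc(h;B):=\frac1{|B|}\int_B|h-h_B|^2dx,\qquad \|h\|_{\BMO}:=\sup_B\osc(h;B)^{1/2}.
\]

The tamed Navier-Stokes equation in $\R^3$ is
\begin{equation}\label{NS}
\p_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u-g_N(|u|^2)u+f,\qquad \dv u=0,\qquad u(0)=u_0.
\end{equation}
Here $N\ge0$, and $g_N$ is a smooth function on $[0,\infty)$ such that, for fixed $0<\beta\le\Lambda$,
\begin{equation}\label{g}
g_N=0\ \text{ on }[0,N],\qquad 0\le g_N'\le\Lambda,\qquad g_N'=\beta\ \text{ on }[2N,\infty).
\end{equation}
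Thus \eqref{NS} is the classical equation as long as $|u|\le\sqrt N$. For $N=0$ it is the critical convective Brinkman-Forchheimer equation, with damping $\beta|u|^2u$. The substitution $u(t,x)=\nu\tilde u(\nu t,x)$ replaces $(\nu,\beta)$ by $(1,\beta\nu)$, so we take $\nu=1$.

R\"ockner and Zhang \cite{RZ} introduced \eqref{NS} with $\beta=1$. They proved that it has a unique global smooth solution $u_N$, and that $\|u_N\|_{H^1}^2=O(N)$ and $\|u_N\|_{H^2}^2=O(N^2)$ on bounded time intervals. By Agmon's inequality this gives
\begin{equation}\label{old}
\|u_N\|_\infty=O(N^{3/4}),
\end{equation}
far above the level $\sqrt N$ at which the taming starts. We know of no later improvement of \eqref{old}. The difficulty is that the damping creates its own pressure, so there is no maximum principle. Zhang \cite{Zh} studied a different equation, with the coefficient $\kappa(\|u\|_\infty^2-N)_+$, which is constant in space and creates no pressure. For that equation he obtained $O(N^\alpha)$ for each $\alpha>1/2$, with $\kappa$ depending on $\alpha$.

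As for the strength of the damping, Hajduk and Robinson \cite{HR} proved global regularity for $N=0$ and $\beta\ge1/4$, on the torus. The recent accounts \cite{Mo,PK} record no weaker condition. Without damping, solutions with smooth forcing can blow up, as shown by OpenAI \cite{OA}; see also Lei and Ren \cite{LR}.

Below, $C$ and $c$ are positive constants that depend only on $\beta$ and $\Lambda$ and may change from line to line. Any further dependence is shown by subscripts.

Our main result is the following.

\begin{theorem}\label{main}
Let $\beta>1/26$, $u_0\in\HH^\infty$, and $f\in C^\infty([0,\infty);H^m)$ for all $m$. For every $N\ge0$, \eqref{NS} has a solution $u_N$ that belongs to $C^\infty([0,\infty);\HH^m)$ for all $m$. It is unique in $L^\infty_{\rm loc}([0,\infty);\HH^1)$. Moreover:
\begin{enumerate}[($1^\circ$)]
\item For $T>0$, $N\ge1$ and $k=0,1,2$,
\begin{equation}\label{Sob}
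\sup_{t\le T}\|u_N(t)\|_{H^k}^2+\int_0^T\|u_N(t)\|_{H^{k+1}}^2dt\le C_{T,u_0,f}\,N^k .
\end{equation}
\item Let $t\ge0$ and $\lambda>0$ satisfy $N\le\lambda^2$, and $|f|\le\lambda^3$, $|\nabla f|\le\lambda^4$ on $[0,t]\times\R^3$. Suppose that either $\lambda^2t\ge1$, or $\|\nabla^ku_0\|_\infty\le\lambda^{k+1}$ for $0\le k\le3$. Then
\begin{equation}\label{univ}
\|u_N(t)\|_{\BMO}\le C\lambda,\qquad \|u_N(t)\|_\infty\le C\lambda\log\big(2+\lambda\|u_N(t)\|_2^2\big).
\end{equation}
\item For $T>0$ and $N\ge2$,
\begin{equation}\label{new}
\sup_{t\le T}\|u_N(t)\|_{\BMO}\le C_{T,u_0,f}\sqrt N,\qquad \sup_{t\le T}\|u_N(t)\|_\infty\le C_{T,u_0,f}\sqrt N\log N.
\end{equation}
\end{enumerate}
\end{theorem}

In particular, if $f=0$, then $\|u_N(t)\|_{\BMO}\le C(\sqrt N+t^{-1/2})$ for all initial velocities in $\HH^\infty$. One would like to delete the logarithm in \eqref{univ}, so that the taming would cap the speed at a fixed multiple of $\sqrt N$. The second part of the next theorem shows that this is false.

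\begin{theorem}\label{sharp}
Let $\beta>1/26$.
\begin{enumerate}[($1^\circ$)]
\item There is a force $f\in C_c^\infty((0,\infty)\times\R^3)$ such that, for $u_0=0$ and all $N\ge1$,
\[
\sup_{t\le1}\|u_N(t)\|_\infty\ge\sqrt N,\qquad \sup_{t\le1}\|u_N(t)\|_{H^2}^2\ge c_fN^{4/3}.
\]
\item Let $f=0$. For every large $N$ there is a divergence free $u_0\in C_c^\infty$ with $\|u_0\|_2\le1$ and $\|\nabla^ku_0\|_\infty\le CN^{(k+1)/2}$ for $0\le k\le3$, such that
\[
\sup_{t\le1/N}\|u_N(t)\|_\infty\ge c\sqrt{N\log N}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The exponents in \eqref{Sob} are those of \cite{RZ}; only the range of $\beta$ is new there. To our knowledge, \eqref{univ} and \eqref{new} are new for every $\beta$, including $\beta=1$. Theorem \ref{sharp}($1^\circ$) is an immediate consequence of \cite{OA}, which is used nowhere else. It shows that the power $1/2$ in \eqref{new} is optimal. It also answers negatively, when forces are allowed, the question in \cite[Remark 1.2]{RZ} whether $\|u_N\|_{H^2}^2=O(N^\alpha)$ for some $\alpha<4/3$.
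\end{remark}

\begin{remark}\rm
We leave three questions open.
\begin{enumerate}[(i)]
\item For the data of Theorem \ref{sharp}($2^\circ$), \eqref{univ} gives the upper bound $C\sqrt N\log N$. So the best power of the logarithm lies in $[1/2,1]$, and we do not determine it. These data depend on $N$, and we do not know whether a logarithm is needed for one fixed pair $(u_0,f)$.
\item The best exponent for $\|u_N\|_{H^2}^2$ is only located in $[4/3,2]$.
\item We do not claim that $1/26$ is optimal. It is doubtful that every $\beta>0$ is admissible: the cubic term has the Navier-Stokes scaling, and \cite{LR} reports an announcement by Alp\"oge and Buckmaster of discretely self-similar blowup for the undamped equation.
\end{enumerate}
\end{remark}

The constant $1/26$ comes from writing the vortex stretching in terms of the symmetric part of $\nabla\curl u$, by integrations by parts of the kind that go back to Betchov \cite{Be}. The BMO bound rests on the fact that the projected cubic damping dissipates enstrophy with a weight of order $|x|^{-5/4}$. Power weights of this type were used for elliptic and parabolic systems by Koshelev \cite{Ko}. We combine this with Campanato's comparison method, in the manner of the BMO theory of $p$-Laplace systems \cite{DM,DKS,Sc}. The lower bound exploits the unboundedness of $P$ on $L^\infty$, a mechanism used for other fluid equations by Elgindi and Masmoudi \cite{EM}.

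Section 2 contains the basic inequalities, and Section 3 the existence and uniqueness. The mean oscillation is estimated in Section 4. Theorems \ref{main} and \ref{sharp} are proved in Sections 5 and 6.

\section{Preliminaries}

We write $B_r$ for the ball of radius $r$ about the origin. Since $\osc(h;B)$ is the minimum over constants $a$ of the mean of $|h-a|^2$ on $B$, we have $|B|\osc(h;B)\le|B'|\osc(h;B')$ for $B\subset B'$. If $\dv y=0$ and $\phi\in C_c^\infty$, the identity $\|\nabla W\|_2^2=\|\curl W\|_2^2+\|\dv W\|_2^2$ gives
\begin{equation}\label{divcurl}
\|\nabla(\phi y)\|_2^2\le 2\|\phi\curl y\|_2^2+C\big\||\nabla\phi|\,y\big\|_2^2 .
\end{equation}

For $a\in\R^3$ put
\[
F(a):=|a|^2a,\qquad V(a):=|a|a,\qquad H(a):=\beta F(a)-g_N(|a|^2)a .
\]
The function $\beta r-g_N(r)$ vanishes at $0$, is $\Lambda$-Lipschitz, and is constant for $r\ge2N$. Hence
\begin{equation}\label{H}
|H(a)-H(b)|\le6\Lambda N|a-b|.
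\end{equation}
Expanding the inner products gives
\begin{equation}\label{mono}
(F(a)-F(b))\cdot(a-b)\ge\tfrac12(|a|^2+|b|^2)|a-b|^2\ge\tfrac14|V(a)-V(b)|^2
\end{equation}
and $(V(a)-V(b))\cdot(a-b)\ge\frac12(|a|+|b|)|a-b|^2$. The latter implies $|a-b|^2\le2|V(a)-V(b)|$. As $V$ is onto, it follows that
\begin{equation}\label{oscV}
\osc(u;B)\le2\osc(V(u);B)^{1/2}.
\end{equation}

For a vector field $W$ we use the null Lagrangian
\begin{equation}\label{null}
\cL(W):=\p_jW_i\,\p_iW_j-(\dv W)^2=\dv\big[((W-W_0)\cdot\nabla)W-(W-W_0)\dv W\big],
\end{equation}
where $W_0$ is any constant vector. Note that $|\nabla W|^2-\cL(W)=|\curl W|^2+(\dv W)^2\ge0$.

\begin{lemma}\label{weight}
Let $\sigma=\sigma(|x|)$ be a smooth positive weight with $0\le-r\sigma'(r)\le b\,\sigma(r)$. Then for $W\in C_c^1(\R^3;\R^3)$,
\[
\int\sigma\,\cL(W)\,dx\le\frac b2\int\sigma|\nabla W|^2dx .
\]
\end{lemma}

\begin{proof}
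We may assume that $W$ is smooth. Put $n(r)=\int_{B_r}\cL(W)$, and let $\tilde W$ be the harmonic extension of $W|_{\p B_r}$. The symmetric bilinear form associated with $\cL$ is $\p_i(W'_j\p_jW_i-W'_i\dv W)$. Applying it to $W+\tilde W$ and $W-\tilde W$ shows that $n(r)=\int_{B_r}\cL(\tilde W)$. Expand $W|_{\p B_r}=\sum_kh_k$ in spherical harmonics. Since $k\le k(k+1)/2$,
\[
n(r)\le\int_{B_r}|\nabla\tilde W|^2=\sum_k\frac kr\|h_k\|^2_{L^2(\p B_r)}
\le\frac r2\sum_k\frac{k(k+1)}{r^2}\|h_k\|^2_{L^2(\p B_r)}\le\frac r2\int_{\p B_r}|\nabla W|^2 .
\]
By \eqref{null}, $n(r)=0$ for large $r$. So $\int\sigma\cL(W)=-\int_0^\infty\sigma'(r)n(r)\,dr$, and the claim follows.
\end{proof}

In the next two lemmas $u$ is smooth and divergence free, and $\omega=\curl u$. Let $S$ and $Z$ be the symmetric parts of $\nabla u$ and $\nabla\omega$; both are trace free. Put $M_{kl}=\epsilon_{ijk}u_iS_{jl}$, and let $Y$ be the trace free symmetric part of the matrix $(2M_{kl}+u_k\omega_l)$.

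\begin{lemma}\label{stretch}
We have $\omega\cdot S\omega=-\frac13Z:Y+\dv J$ with $|J|\le C|u||\nabla u|^2$.
\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to the divergence of such a field. We use
\[
\p_lu_i=S_{il}-\tfrac12\epsilon_{ilm}\omega_m,\qquad \p_lS_{jl}=\tfrac12\Delta u_j,\qquad \epsilon_{ijk}\p_kS_{jl}=-\tfrac12\p_l\omega_i .
\]
First, $u_k\omega_l\p_l\omega_k\simeq-\omega\cdot S\omega$ and $u_k\omega_l\p_k\omega_l\simeq0$. Hence $Z_{kl}u_k\omega_l\simeq-\frac12\omega\cdot S\omega$. Next, since $\Delta u=-\curl\omega$,
\[
\Delta u\cdot(\omega\times u)\simeq-\omega\cdot\curl(\omega\times u)=-\omega\cdot\big((u\cdot\nabla)\omega-(\omega\cdot\nabla)u\big)\simeq\omega\cdot S\omega .
\]
Also $\epsilon_{ijk}\p_lu_iS_{jl}\omega_k=-\frac12\epsilon_{ijk}\epsilon_{ilm}\omega_mS_{jl}\omega_k=\frac12\omega\cdot S\omega$ and $\epsilon_{ijk}\p_ku_i=\omega_j$. Therefore
\begin{align*}
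M_{kl}\p_l\omega_k&\simeq-\epsilon_{ijk}\p_lu_iS_{jl}\omega_k-\tfrac12\Delta u\cdot(\omega\times u)\simeq-\omega\cdot S\omega,\\
M_{kl}\p_k\omega_l&\simeq-\epsilon_{ijk}\p_ku_iS_{jl}\omega_l+\tfrac12u_i\omega_l\p_l\omega_i\simeq-\tfrac32\,\omega\cdot S\omega .
\end{align*}
The sum of these two lines is $2Z:M$. Thus $Z:Y\simeq(-\frac52-\frac12)\,\omega\cdot S\omega$.
\end{proof}

\begin{lemma}\label{algebra}
Let $U=V(u)$ and $Q:=\omega\cdot\curl F(u)+\frac{13}9\cL(U)$. Then, pointwise,
\begin{gather}
|\nabla U|\ge|u||\nabla u|,\qquad \omega\cdot\curl F(u)\ge\tfrac34|\nabla U|^2-\cL(U),\label{alg1}\\
Q\ge c|\nabla U|^2,\qquad Q\ge\tfrac{13}{36}|Y|^2.\label{alg2}
\end{gather}
\end{lemma}

\begin{proof}
All terms vanish where $u=0$. At any other point, rotate the axes so that $u=|u|e_1$, and put $A=|u|\nabla u$. Then $\nabla U$ is $A$ with its first row doubled, and $\nabla F(u)$ is $|u|\,A$ with its first row tripled. Since $\operatorname{tr}A=0$, we find
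\[
|\nabla U|^2=|A|^2+3A_{1j}A_{1j},\qquad \cL(U)=A_{ij}A_{ji}+2A_{1j}A_{j1}=\p_ju_i\,\p_iF_j(u).
\]
Because $\omega\cdot\curl F(u)=\p_ju_i\,\p_jF_i(u)-\p_ju_i\,\p_iF_j(u)$, it follows that
\[
\omega\cdot\curl F(u)+\cL(U)=|A|^2+2A_{1j}A_{1j}\ge\tfrac34|\nabla U|^2 .
\]
This proves \eqref{alg1}. Now put $s_1=A_{22}-A_{33}$, $s_2=A_{23}+A_{32}$ and $s_3=A_{32}-A_{23}$. Then $Q=|A|^2+2A_{1j}A_{1j}+\frac49\cL(U)$ equals
\[
\tfrac{91}{18}A_{11}^2+\tfrac{13}{18}(s_1^2+s_2^2)+\tfrac5{18}s_3^2+\sum_{j=2,3}\big(3A_{1j}^2+\tfrac{16}9A_{1j}A_{j1}+A_{j1}^2\big),
\]
which is positive definite in $A$. The rows of $(2M_{kl}+u_k\omega_l)$ are
\[
(s_3,\,A_{13}-A_{31},\,A_{21}-A_{12}),\quad -(A_{13}+A_{31},\,s_2,\,2A_{33}),\quad (A_{12}+A_{21},\,2A_{22},\,s_2).
\]
Hence $|Y|^2=2(A_{21}^2+A_{31}^2+s_1^2+s_2^2)+\frac23s_3^2$. Finally, $3x^2+\frac{16}9xy+y^2\ge\frac{179}{243}y^2\ge\frac{13}{18}y^2$ and $\frac5{18}\ge\frac{13}{36}\cdot\frac23$. This proves \eqref{alg2}.
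\end{proof}

\section{Existence and Uniqueness of Smooth Solution}

From now on $\beta>1/26$. We allow forces with $f\in L^\infty(0,T;H^m)$ for all $m$, not necessarily divergence free. A solution is called \emph{regular} on $[0,T]$ if $u,\p_tu\in L^\infty(0,T;\HH^m)$ for all $m$. Its vorticity satisfies
\begin{equation}\label{vort}
\p_t\omega+(u\cdot\nabla)\omega-\Delta\omega+\beta\curl F(u)=(\omega\cdot\nabla)u+\curl(H(u)+f).
\end{equation}

\begin{proposition}\label{ens}
Let $u$ be regular, $U=V(u)$, and let $U_0(t)$ be any vector depending only on time. Then
\begin{equation}\label{ens1}
\p_t|\omega|^2+c\big(|\nabla\omega|^2+|\nabla U|^2\big)\le C\big(N|\nabla u|^2+|f|^2\big)+\dv J,
\end{equation}
where $|J|\le C|\nabla u|\big(|\nabla\omega|+|\nabla U|+|f|\big)+C|U-U_0||\nabla U|$.
\end{proposition}

\begin{proof}
Let $\kappa=(26\beta)^{-1/2}<1$, and multiply \eqref{vort} by $\omega$. We use Lemma \ref{stretch}, the identity \eqref{null} for $U$, and
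\[
2|Z|^2=|\nabla\omega|^2+\dv((\omega\cdot\nabla)\omega),\qquad \omega\cdot\curl f=f\cdot\curl\omega+\dv(f\times\omega).
\]
Since $|u||\nabla u|^2\le|\nabla u||\nabla U|$, we obtain, with $J$ as stated,
\[
\tfrac12\p_t|\omega|^2+(1-\kappa)|\nabla\omega|^2+2\kappa|Z|^2+\beta Q=-\tfrac13Z:Y+\omega\cdot\curl H(u)+f\cdot\curl\omega+\dv J .
\]
By Young's inequality and \eqref{alg2},
\[
\tfrac13|Z||Y|\le\kappa\big(2|Z|^2+\tfrac{13\beta}{36}|Y|^2\big)\le2\kappa|Z|^2+\kappa\beta Q .
\]
This leaves $(1-\kappa)(|\nabla\omega|^2+\beta Q)$ on the left. We conclude by \eqref{alg2}, \eqref{H} and Young's inequality.
\end{proof}

\begin{lemma}\label{second}
Let $u$ be regular, and let $\phi\in C_c^\infty(\R^3)$ be nonnegative or $\phi\equiv1$. Then
\begin{align*}
\frac d{dt}\int\phi^2|\nabla\omega|^2+\int\phi^2|\nabla^2\omega|^2
&\le C\int\phi^2\big(|\nabla u|^4+N^2|\nabla u|^2+|\nabla f|^2\big)\\
&\quad+C\int|\nabla\phi|^2\big(|\nabla^2u|^2+|u|^2|\nabla u|^2\big).
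\end{align*}
\end{lemma}

\begin{proof}
Fix $k$, and put $y=\p_ku$, $\zeta=\curl y$ and $q=\p_kF(u)=|u|^2y+2(u\cdot y)u$. Differentiating \eqref{vort} and using $\dv y=0$, we get
\[
\p_t\zeta+(u\cdot\nabla)\zeta-\Delta\zeta+\beta\curl q=\dv E,\qquad |E|\le C\big(|\nabla u|^2+N|\nabla u|+|\nabla f|\big).
\]
Multiply by $\phi^2\zeta$ and integrate. For the damping term we have
\[
\zeta\cdot\curl q=\nabla y:\nabla q-\p_i(q_j\p_jy_i),\qquad \nabla y:\nabla q\ge|u|^2|\nabla y|^2-C|u||\nabla u|^2|\nabla y| .
\]
Hence
\[
\int\phi^2\zeta\cdot\curl q\ge\frac12\int\phi^2|u|^2|\nabla y|^2-C\int\phi^2|\nabla u|^4-C\int|\nabla\phi|^2|u|^2|\nabla u|^2 .
\]
The transport term is at most
\[
\int\phi|\nabla\phi||u||\zeta|^2\le\frac\beta2\int\phi^2|u|^2|\nabla y|^2+C\int|\nabla\phi|^2|\nabla y|^2 .
\]
The terms $\Delta\zeta$ and $\dv E$ together contribute at most
\[
-\frac12\int\phi^2|\nabla\zeta|^2+C\int\phi^2|E|^2+C\int|\nabla\phi|^2|\zeta|^2 .
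\]
Summing over $k$ gives the claim.
\end{proof}

\begin{theorem}\label{exist}
For $u_0\in\HH^\infty$ and $T>0$, \eqref{NS} has a regular solution on $[0,T]$, which is unique in $L^\infty(0,T;\HH^1)$. It satisfies
\begin{gather}
\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\le\Big(\|u_0\|_2+\int_0^t\|f\|_2\Big)^2,\label{E0}\\
\|\nabla u(t)\|_2^2+c\int_0^t\|\nabla^2u\|_2^2\le\|\nabla u_0\|_2^2+C\int_0^t\big(N\|\nabla u\|_2^2+\|f\|_2^2\big).\label{E1}
\end{gather}
A regular solution on $[0,T]$ also exists if the term $(u\cdot\nabla)u$ is omitted.
\end{theorem}

\begin{proof}
The nonlinearity is locally Lipschitz from $\HH^2$ to $H^1$. By the standard semilinear theory and Moser's estimates (see \cite[Chapters 13 and 15]{Ta}), there is a local regular solution, and it continues as long as $\|u\|_{H^2}$ stays bounded.

The energy identity and $g_N\ge0$ give \eqref{E0}. Integrating \eqref{ens1} gives \eqref{E1}. In particular $\int\|u\|_\infty^2dt$ stays bounded. Since $\|\nabla u\|_4^4\le C\|u\|_\infty^2\|\nabla^2u\|_2^2$, Lemma \ref{second} with $\phi\equiv1$ and Gronwall's inequality bound $\|u\|_{H^2}$. So the solution exists on $[0,T]$. If the convection term is omitted, \eqref{E1} follows from $\int\nabla u:\nabla F(u)\ge0$, and the rest is unchanged.

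Let $w$ be the difference of two solutions in $L^\infty(0,T;\HH^1)$, one of which is $u$. The map $a\mapsto g_N(|a|^2)a$ is monotone, so
\[
\frac d{dt}\|w\|_2^2+2\|\nabla w\|_2^2\le2\|\nabla u\|_2\|w\|_4^2\le\|\nabla w\|_2^2+C\|\nabla u\|_2^4\|w\|_2^2 .
\]
Hence $w=0$.
\end{proof}

Since \eqref{ens1} is a pointwise inequality, this existence proof also applies on the torus.

\section{Estimates for the Mean Oscillation}

If $u$ solves \eqref{NS}, then $\lambda^{-1}u(\lambda^{-2}t,\lambda^{-1}x)$ solves an equation of the same form. The level becomes $N/\lambda^2$, the force becomes $\lambda^{-3}f(\lambda^{-2}t,\lambda^{-1}x)$, and $\beta,\Lambda$ are unchanged. We call a regular solution \emph{normalized} if $N\le1$, $|f|\le1$ and $|\nabla f|\le1$. This property is preserved by translations and by rescaling with $\lambda\ge1$.

In the next two lemmas, $v$ is a normalized solution on $[0,3]$, $\omega=\curl v$, $R\ge1$, and
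\[
\Phi:=\int_0^3\osc(V(v(t));B_{4R})\,dt,\qquad \cE:=1+\Phi^{1/2}+R^{-2}\Phi .
\]
The point is that $\cE$ is much smaller than $\Phi$ when $\Phi$ and $R$ are large. By \eqref{oscV},
\begin{equation}\label{oscv}
\int_0^3\osc(v(t);B_{4R})\,dt\le C\cE .
\end{equation}

\begin{lemma}\label{local}
We have
\[
\sup_{t\in[1,3]}\int_{B_{2R}}|\omega|^2+\int_1^3\!\!\int_{B_{2R}}\big(|\nabla v|^2+|\nabla\omega|^2+|\nabla V(v)|^2\big)\le CR^3\cE .
\]
\end{lemma}

\begin{proof}
Choose a cutoff $0\le\phi\le1$ that equals $1$ on $[1,3]\times B_{2R}$ and is supported in $(0,3]\times B_{4R}$, with $|\p_t\phi|+R|\nabla\phi|\le C$. Multiply \eqref{ens1} by $\phi^4$, taking $U_0=V(v)_{B_{4R}}$. Young's inequality gives
\[
\sup_t\int\phi^4|\omega|^2+\iint\phi^4\big(|\nabla\omega|^2+|\nabla V(v)|^2\big)\le C\iint\phi^2|\nabla v|^2+CR^3(1+R^{-2}\Phi).
\]
With $\bar v=v_{B_{4R}}$, we have
\[
\int\phi^2|\nabla v|^2=-\int(v-\bar v)\cdot\big(\phi^2\Delta v+2\phi(\nabla\phi\cdot\nabla)v\big).
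\]
Since $\Delta v=-\curl\omega$, this implies, for every $\eps>0$,
\[
\int\phi^2|\nabla v|^2\le\eps\int\phi^4|\nabla\omega|^2+C_\eps\int_{B_{4R}}|v-\bar v|^2 .
\]
Take $\eps$ small and use \eqref{oscv}.
\end{proof}

\begin{lemma}\label{compare}
There is a divergence free field $z$ on $[2,3]\times\R^3$, smooth in $x$, such that
\begin{equation}\label{cmp1}
\sup_{t\in[2,3]}\|v-z\|_2^2+\int_2^3\|V(v)-V(z)\|_2^2\le CR^3\cE,
\end{equation}
and, for $0<\rho\le R/2$,
\begin{equation}\label{cmp2}
\sup_{t\in[2,3]}\int_{B_\rho}|\curl z|^2+\int_2^3\!\!\int_{B_\rho}|\nabla V(z)|^2\le C\rho^{-2}R^3\cE+C(\rho/R)^{5/4}R\,\Phi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar v(t)=v(t)_{B_{2R}}$. By \eqref{oscv} there is $t_1\in[1,2]$ with $\int_{B_{2R}}|v(t_1)-\bar v(t_1)|^2\le CR^3\cE$. Choose a cutoff $\chi$ that equals $1$ on $B_R$ and is supported in $B_{2R}$. Put $G=-(v\cdot\nabla)v+H(v)+f$. By the last assertion of Theorem \ref{exist}, with $N=0$, there is a regular solution on $[t_1,3]$ of
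\begin{gather*}
\p_tz=\Delta z+P\big(-\beta F(z)+(1-\chi)G+\chi H(\bar v)\big),\\
z(t_1)=v(t_1)-P\big(\chi(v-\bar v)(t_1)\big).
\end{gather*}

The difference $w=v-z$ satisfies $\|w(t_1)\|_2^2\le CR^3\cE$ and
\[
\p_tw=\Delta w+P\big(-\beta(F(v)-F(z))+\chi(G-H(\bar v))\big).
\]
By \eqref{H}, $|G-H(\bar v)|\le|v||\nabla v|+C|v-\bar v|+1$. So \eqref{mono} and Young's inequality give
\begin{align*}
\frac12\frac d{dt}\|w\|_2^2&+\|\nabla w\|_2^2+\frac\beta4\int(|v|^2+|z|^2)|w|^2\\
&\le\|w\|_2^2+C\int_{B_{2R}}\big(|\nabla v|^2+|v-\bar v|^2+1\big).
\end{align*}
By Gronwall's inequality, Lemma \ref{local}, \eqref{oscv} and \eqref{mono}, we obtain \eqref{cmp1} on all of $[t_1,3]$, and also $\int_{t_1}^3\|\nabla w\|_2^2\le CR^3\cE$. Writing $U=V(z)$ and $U_0=V(v)_{B_{4R}}$, we deduce
\begin{equation}\label{zb}
\int_{t_1}^3\!\int_{B_R}|\nabla z|^2\le CR^3\cE,\qquad \int_{t_1}^3\!\int_{B_R}|U-U_0|^2\le CR^3(\cE+\Phi).
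\end{equation}

Inside $B_R$, the field $\zeta=\curl z$ satisfies
\[
\p_t\zeta-\Delta\zeta+\beta\curl F(z)=0,\qquad\zeta(t_1)=0 .
\]
Choose a cutoff $\phi$ that equals $1$ on $B_{R/2}$ and is supported in $B_R$, with $|\nabla\phi|\le C/R$. Put
\[
\sigma=(1+|x|^2/\rho^2)^{-5/8},\qquad\psi=\phi\,\sigma^{1/2}.
\]
Then $|\nabla\psi|\le C/\rho$, and $\psi^2\ge1/2$ on $B_\rho$. Multiplying by $\psi^2\zeta$ gives
\begin{equation}\label{wens}
\frac12\frac d{dt}\int\psi^2|\zeta|^2+\beta\int\psi^2\zeta\cdot\curl F(z)\le\int|\nabla\psi|^2|\zeta|^2\le\frac C{\rho^2}\int_{B_R}|\nabla z|^2 .
\end{equation}

Apply Lemma \ref{weight} with $b=5/4$ to $W=\phi(U-U_0)$. It gives $\int\sigma\big(\frac58|\nabla W|^2-\cL(W)\big)\ge0$. Since $\nabla W=\phi\nabla U+(U-U_0)\otimes\nabla\phi$, Young's inequality turns this into
\[
\int\psi^2\Big(\frac58|\nabla U|^2-\cL(U)\Big)\ge-\frac1{16}\int\psi^2|\nabla U|^2-C\int\sigma|\nabla\phi|^2|U-U_0|^2 .
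\]
On the support of $\nabla\phi$ we have $\sigma\le C(\rho/R)^{5/4}$. As $\frac34-\frac58-\frac1{16}=\frac1{16}$, \eqref{alg1} now yields
\[
\int\psi^2\zeta\cdot\curl F(z)\ge\frac1{16}\int\psi^2|\nabla U|^2-\frac C{R^2}\Big(\frac\rho R\Big)^{5/4}\int_{B_R}|U-U_0|^2 .
\]
Insert this in \eqref{wens}, integrate from $t_1$, and use \eqref{zb}. Since $(\rho/R)^{5/4}R\le\rho^{-2}R^3$, we obtain \eqref{cmp2}.
\end{proof}

\begin{proposition}\label{key}
Let $v$ be a normalized solution on $[0,6]$. Then
\[
\|v(6)\|_{\BMO}+\sup_{x\in\R^3}\|\nabla v(6)\|_{H^1(x+B_1)}\le C,\qquad\|v(6)\|_\infty\le C\log\big(2+\|v(6)\|_2^2\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the oscillation of $V(v)$, integrated in time.}
Let $0<\theta\le1/2$. In the setting of Lemma \ref{compare}, take $\rho\ge\theta^{-1}$ and $R=\rho/\theta$. By Poincar\'e's inequality, \eqref{cmp1} and \eqref{cmp2},
\begin{align}
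\int_2^3\osc(V(v);B_\rho)\,dt&\le\frac C\rho\int_2^3\!\!\int_{B_\rho}|\nabla V(z)|^2+C\theta^{-3}\cE
\le C\theta^{1/4}\Phi+C\theta^{-3}\cE\notag\\
&\le C\theta^{1/4}\Phi+C\theta^{-3}(1+\Phi^{1/2}).\label{decay}
\end{align}
In the last step we used $\theta^{-3}R^{-2}\le\theta$. The constants do not depend on $\theta$.

Return to the solution on $[0,6]$. Consider an interval $I=[a,a+\tau]\subset[0,6]$ and a ball $B$ of radius $\rho$, with any center. Call the pair $(I,B)$ admissible if $0<\tau\le1$, $a\ge3\tau$ and $\rho\ge\theta^{-1}\sqrt\tau$. Put
\[
X:=\sup_{(I,B)\text{ admissible}}\ \tau\int_I\osc(V(v(t));B)\,dt .
\]
This is finite because $v$ is bounded, and the quantity under the supremum is scale invariant.

Given an admissible pair, rescale with $\lambda=\tau^{-1/2}$ and translate, so that $I$ becomes $[2,3]$ and $B$ is centered at $0$. The interval $[0,3]$ then corresponds to $[a-2\tau,a+\tau]$. This splits into nine intervals of length $\tau/3$, each starting at a time $\ge\tau$. Each of them is admissible with the ball of radius $4\rho/\theta$. Hence $\Phi\le27X$, and \eqref{decay} gives
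\[
X\le C\theta^{1/4}X+C\theta^{-3}(1+X^{1/2}).
\]
Fix $\theta$ so that $C\theta^{1/4}\le1/2$. Then $X\le C$.

Taking $\tau=1$, and enlarging the ball if its radius is less than $\theta^{-1}$, we get $\int_3^6\osc(V(v);B)\,dt\le C$ for all balls of radius at least $1$. So Lemmas \ref{local} and \ref{compare} apply on the time interval $[3,6]$, with $\Phi+\cE\le C$, for every center and every $R\ge1$.

\emph{Step 2: the oscillation of $v$ at a fixed time.}
Fix $t\in[5,6]$. Let $\Psi<\infty$ be the supremum of $\osc(v(t);B)$ over balls of radius at least $1$. Take such a ball, say $B_\rho$. Let $0<\eta\le1/2$ and $r=\rho/\eta$. Lemma \ref{compare}, with $R=2r$ and inner radius $r$, provides $z=z(t)$ with
\[
\int_{B_r}|v-z|^2+r^2\int_{B_r}|\curl z|^2\le Cr^3 .
\]
Let $y\in H^1_0(B_r)$ solve $\Delta y=\Delta z=-\curl\curl z$. Then $\int_{B_r}|y|^2\le Cr^2\int_{B_r}|\curl z|^2\le Cr^3$. So $h=z-y$ is harmonic in $B_r$, and $\int_{B_r}|v-h|^2\le Cr^3$. The interior gradient estimate for $h$ gives
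\begin{align*}
\osc(v;B_\rho)&\le2\osc(h;B_\rho)+C\eta^{-3}\le C\eta^2\osc(h;B_r)+C\eta^{-3}\\
&\le C\eta^2\Psi+C\eta^{-3}.
\end{align*}
Taking the supremum and choosing $\eta$ small, we obtain $\Psi\le C$.

\emph{Step 3: small scales.}
Put $a(t)=1+\|\nabla v\|_{H^1(B_2)}^2+\||v|\nabla v\|_{L^2(B_2)}^2$. We use Lemma \ref{local} with $R=2$, Step 2, and \eqref{divcurl} for $y=v-v_{B_4}$ and $y=\p_kv$. They give
\[
\sup_{t\in[5,6]}\|\nabla v\|_{L^2(B_2)}\le C,\qquad\int_5^6a(t)\,dt\le C .
\]
Let $\phi$ be a cutoff that equals $1$ on $B_1$ and is supported in $B_2$, and put $m(t)=\int\phi^2|\nabla\omega|^2$. By the H\"older and Sobolev inequalities and \eqref{divcurl},
\[
\int\phi^2|\nabla v|^4\le\|\nabla v\|_{L^3(B_2)}^2\|\phi\nabla v\|_6^2\le Ca\,(1+m).
\]
Lemma \ref{second} therefore gives $m'\le Ca(1+m)$ on $[5,6]$. Since $\int_5^6m\le C$, Gronwall's inequality yields $m(6)\le C$. By \eqref{divcurl}, $\|\nabla v(6)\|_{H^1(B_1)}\le C$, and the same holds for every center.

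Morrey's inequality now gives $|v(6,x)-v(6,x')|\le C$ for $|x-x'|\le2$. Together with Step 2, this is the BMO bound. The means of $v(6)$ over $x+B_{2^j}$ and $x+B_{2^{j+1}}$ differ by at most $C$. Hence, for every integer $j\ge0$,
\[
|v(6,x)|\le C(1+j)+C2^{-3j/2}\|v(6)\|_2 .
\]
Choose $j$ comparable to $\log(2+\|v(6)\|_2^2)$ and large enough that the last term is bounded.
\end{proof}

\section{Proof of Theorem \ref{main}}

Existence and uniqueness follow from Theorem \ref{exist}. Smoothness in time follows by differentiating the equation. We write $u=u_N$.

We prove ($2^\circ$) first. Suppose that $\lambda^2t\ge1$, and let $\mu=\sqrt6\,\lambda$. Then
\begin{equation}\label{resc}
v(s,x)=\mu^{-1}u\big(t+\mu^{-2}(s-6),\,\mu^{-1}x\big),\qquad s\in[0,6],
\end{equation}
is a normalized solution, and $\|v(6)\|_2^2=\mu\|u(t)\|_2^2$. So Proposition \ref{key} gives \eqref{univ}.

Under the other alternative, extend $u$ to negative times by $u=u_0$. The extension is a regular solution if for negative times we put
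\[
f=(u_0\cdot\nabla)u_0-\Delta u_0+g_N(|u_0|^2)u_0 .
\]
By \eqref{g}, this force satisfies $|f|\le C\lambda^3$ and $|\nabla f|\le C\lambda^4$. The same argument then applies with $\mu=C\lambda$.

For $N\ge1$ and all $t\le T$, the hypotheses of ($2^\circ$) hold with $\lambda=C_{T,u_0,f}\sqrt N$. Together with \eqref{E0}, this proves ($3^\circ$).

The cases $k=0,1$ of ($1^\circ$) follow from \eqref{E0} and \eqref{E1}. For $k=2$, take $\lambda$ as above and $v$ as in \eqref{resc}. On every unit ball $B$, Proposition \ref{key} gives
\[
\|\nabla v(6)\|_{L^4(B)}^4\le C\|\nabla v(6)\|_{H^1(B)}^4\le C\|\nabla v(6)\|_{H^1(B)}^2 .
\]
Summing over a cover with bounded overlap and scaling back, we get
\[
\|\nabla u(t)\|_4^4\le C_{T,u_0,f}\big(N^2\|\nabla u(t)\|_2^2+N\|\nabla^2u(t)\|_2^2\big).
\]
By the cases $k=0,1$, the integral of the right side over $[0,T]$ is at most $C_{T,u_0,f}N^2$. Lemma \ref{second} with $\phi\equiv1$ finishes the proof. \qed

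\section{Proof of Theorem \ref{sharp}}

\emph{Proof of $(1^\circ)$.}
We use the following result (\cite[Theorem 1.1]{OA}; see also \cite[Section 1.1]{LR}). There are a force $f\in C_c^\infty((0,\infty)\times\R^3)$ and a smooth solution $(u,p)$ of the undamped equation on $[0,1)\times\R^3$, supported in a fixed compact set of $\R^3$, with $u(0)=0$ and $\limsup_{t\uparrow1}\|u(t)\|_\infty=\infty$.

Let $t_N<1$ be the first time at which $\|u\|_\infty=\sqrt N$. By uniqueness, $u_N=u$ on $[0,t_N]$, which gives the first inequality. The second follows from $\|u\|_\infty^2\le C\|u\|_{H^2}^{3/2}\|u\|_2^{1/2}$ and \eqref{E0}.

\medskip
\emph{Proof of $(2^\circ)$.}
Rescale with $\lambda=\sqrt N$, so that the taming level is $1$. Denote the damping term by $D(v)$. Then $|D(a)|\le C|a|^3$ and $|\nabla D(a)|\le C|a|^2$. Moreover, $D(a)=\beta|a|^2a-d\,a$ for $|a|^2\ge2$, where $d$ is a constant.

\emph{Step 1: the data.}
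Write $\hat x=x/|x|$ and $\mu=x_1/|x|$. Let $\chi$ be a radial cutoff that equals $1$ on $B_1$ and is supported in $B_2$. For an integer $J\ge1$ and $0<\delta\le1/4$, put
\[
v_0=\curl(h\,e_1\times x),\qquad h=\chi(2^{-J}x)\big(2-\delta(1-\chi(2x))\mu^2\big).
\]
Then $\|\nabla^kv_0\|_\infty\le C$ for $k\le3$, $\|v_0\|_2^2\le C8^J$, and $v_0(0)=4e_1$. On $1\le|x|\le2^J$,
\[
v_0=4e_1-\delta W,\qquad W=2\mu^2e_1-2\mu(1-\mu^2)\hat x .
\]
Note that $W_1=2\mu^4$ and $|W|\le3$.

Let $v$ be the solution with datum $v_0$ and $f=0$, and let $K=\sup_{t\le1}\|v(t)\|_\infty\ge4$. We shall prove that $K^2\ge cJ$ for a suitable $\delta$. This suffices: take $u_0(x)=\sqrt Nv_0(\sqrt Nx)$, with $J$ the largest integer such that $C8^J\le\sqrt N$.

By Theorem \ref{main}($2^\circ$), $\|v(t)\|_{\BMO}\le C$. Hence $\|D(v)\|_{\BMO}\le CK^2$ and $\|v\otimes v\|_{\BMO}\le CK$ for $t\le1$. The projection $P$ is bounded in the BMO seminorm on $L^2\cap\BMO$ (see \cite[Chapter IV]{St}). So Duhamel's formula gives, for $0<\eps\le1$,
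\begin{equation}\label{close}
\|v(t)-v_0\|_{\BMO}\le C\big(t+K^2t+K\sqrt t\big)\le C\eps\qquad\text{for }t\le\tau:=\eps^2K^{-2}.
\end{equation}

\emph{Step 2: local means.}
Let $\varphi\in C_c^\infty(B_1)$ be radial and nonnegative with integral $1$, and put $\varphi_j=8^{-j}\varphi(2^{-j}\cdot)$. By uniqueness, $v$ is invariant under rotations about the $e_1$-axis. So we may define $b_j(t)$, for $0\le j<J$, by
\[
\int\varphi_j\,(v(t)-v_0)\,dx=(b_j(t)-4)e_1 .
\]
Thus $b_j(0)=4$. By \eqref{close} and the John-Nirenberg inequality, the remainder $r_j=v-v_0-(b_j-4)e_1$ satisfies
\begin{equation}\label{JN}
8^{-j}\int_{B_{2^{j+1}}}|r_j|^3\le C\eps^3\qquad\text{for }t\le\tau .
\end{equation}

Let $\Theta_j=P(\varphi_je_1)$. By scaling, $|\Theta_j|\le C8^{-j}$ and $\|\nabla\Theta_j\|_1\le C$. By Newton's theorem, for $|x|\ge2^j$,
\[
\Theta_j(x)=\Gamma(x):=\nabla\p_1\frac1{4\pi|x|}=\frac{3\mu\hat x-e_1}{4\pi|x|^3}.
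\]
The equation gives
\[
b_j'=\int v_1\Delta\varphi_j+\int\nabla\Theta_j:(v\otimes v)-\int\Theta_j\cdot D(v).
\]

Suppose that $t\le\tau$ and that $b_k(t)\ge3$ for all $k$. The first two terms above are $O(K^2)$. By \eqref{JN}, the part of the last integral over $B_{2^j}$ is at most $CK^28^{-j}\int_{B_{2^j}}|v|\le CK^2b_j$ in absolute value. The part over $|x|\ge2^J$ is at most $CK^22^{-3J/2}\|v\|_2\le CK^2$.

It remains to treat the annuli $\Omega_k=\{2^k\le|x|<2^{k+1}\}$ for $j\le k<J$. There $v=b_ke_1-\delta W+r_k$ and $|b_ke_1-\delta W|\ge2$, so
\begin{align*}
D(v)={}&D(b_ke_1)-\delta(\beta b_k^2-d)W-2\beta\delta b_k^2W_1e_1\\
&+O\big(b_k\delta^2+b_k^2|r_k|+|r_k|^3\big).
\end{align*}
The means of $\mu^2,\mu^4,\mu^6$ over a sphere are $\frac13,\frac15,\frac17$. Also,
\[
4\pi|x|^3\,\Gamma\cdot W=10\mu^4-6\mu^2,\qquad 4\pi|x|^3\,\Gamma_1W_1=6\mu^6-2\mu^4 .
\]
Therefore
\[
\int_{\Omega_k}\Gamma=0,\qquad\int_{\Omega_k}\Gamma\cdot W=0,\qquad\int_{\Omega_k}\Gamma_1W_1=\frac{16}{35}\log2 .
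\]
With \eqref{JN}, we obtain
\[
-\int_{\Omega_k}\Gamma\cdot D(v)\ge b_k^2\Big(\frac{32\log2}{35}\beta\delta-C\delta^2-C\eps\Big).
\]
Fix $\delta$ small and then $\eps$ small, so that the bracket is at least some $\gamma>0$. We have shown that
\begin{equation}\label{ode}
b_j'\ge-C_1K^2b_j+\gamma\sum_{k=j}^{J-1}b_k^2,
\end{equation}
with $C_1$ independent of $\eps$ and $J$.

\emph{Step 3: growth.}
Decrease $\eps$ so that $C_1\eps^2\le1/4$. While \eqref{ode} holds, the functions $\tilde b_j=e^{C_1K^2t}b_j$ are nondecreasing, so $b_j\ge4e^{-1/4}>3$. By continuity, \eqref{ode} holds on all of $[0,\tau]$. It implies $\tilde b_j'\ge\frac\gamma2\sum_{k\ge j}\tilde b_k^2$.

Put $\Sigma=\sum_{j<J}(j+1)^2\tilde b_j$. Then $\Sigma(0)\ge\frac43J^3$, and by the Cauchy-Schwarz inequality,
\[
\Sigma'\ge\frac\gamma6\sum_{k<J}(k+1)^3\tilde b_k^2\ge\frac\gamma{6J^2}\Sigma^2 .
\]
Since $\Sigma$ is finite on $[0,\tau]$, we must have $\gamma\tau/(6J^2)\le1/\Sigma(0)$. That is, $\eps^2K^{-2}\le9/(2\gamma J)$. Hence $K^2\ge cJ$. \qed

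\end{document}
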